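\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nc}{\newcommand}
\nc{\ol}{\overline}  \nc{\pt}{\partial}  \nc{\tht}{\theta}
\nc{\de}{\delta}     \nc{\eps}{\epsilon} \nc{\om}{\omega}
\nc{\De}{\Delta}     \nc{\dg}{\dagger}   \nc{\La}{\Lambda}
\nc{\cG}{{\cal G}}   \nc{\cK}{{\cal K}}  \nc{\cS}{{\cal S}}
\nc{\re}{{\rm Re}\,}

\title{\bf The hydrogen atom in electric and magnetic fields:\\
Pauli's method to fourth order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\noindent For an arbitrary principal quantum number $n$, the hydrogen levels
in uniform electric and magnetic fields of any relative orientation were found
to first order by Pauli and to second order by Solov'ev. We obtain them to
third and fourth order, diamagnetic term included. They are the roots of a
secular equation of size $n^2$, given in closed form in terms of the angular
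momentum and the Runge-Lenz vector. The derivation rests on a hierarchy of
operator identities whose first member is Pauli's. The same hierarchy reduces
every higher order to a finite algebraic calculation, valid for all $n$ at once.
\end{abstract}

\section{Introduction}
A century ago Pauli \cite{Pa} used the $so(4)$ symmetry of the hydrogen atom to
find its first order splitting in uniform fields $\vec F$ and $\vec B$. His key
step was to replace the position, inside one shell, by a multiple of the
Runge-Lenz (RL) vector $\vec M$. This replacement was justified in
Refs.~\cite{Fl,bb}, and Valent \cite{Va} derived the underlying operator
identity from its classical counterpart. In atomic units it can be written
\begin{equation}\label{P}
[H_0,\vec D]=\tfrac32\,\vec M-2\,\vec r\,H_0,\qquad
\vec D=\vec r+\tfrac12\,\vec r\,(\vec r\cdot\vec\nabla)-r^2\,\vec\nabla .
\end{equation}

The second order is due to Solov'ev \cite{So} (see also Refs.~\cite{BS,KN}).
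Main, Schwacke and Wunner \cite{msw} diagonalized his operator on a whole shell,
which covers all angles between the fields. Higher orders are known in special
cases:
\begin{itemize}
\item for all $n$, in a pure electric field \cite{AM,Si} or a pure magnetic
field \cite{DG};
\item for low lying states in parallel fields \cite{jsf};
\item for the ground state at any angle, to fourth \cite{lvk} and sixth
order \cite{mmo,GW}, and numerically much further in crossed fields \cite{GW}.
\end{itemize}
Normal forms beyond second order have also been computed in classical
mechanics \cite{MU,ES}, but they leave the operator ordering and the quantum
corrections undetermined. We know of no quantum result beyond second order for
general $n$ and general orientation.

The aim of this article is to supply the next two orders. We shall prove that,
up to terms of fifth order in the fields, the level shifts $\De E$ are the roots of
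\begin{equation}\label{main}
\det\,(\cK-\cS-\De E\ \cG)=0 ,
\end{equation}
where $\cG$, $\cK$ and $\cS$ are the polynomials in $\vec L$ and $\vec M$ given by
Eqs.~(\ref{G}), (\ref{K}) and (\ref{S}). They contain no integral and no sum over
intermediate states. No condition is placed on the angle between the fields or
on their ratio.

The starting point is that $\vec D$, which drops out of Pauli's calculation,
gives the perturbed wave function in the manner of Dalgarno and Lewis \cite{DL}.
Sec.~2 fixes the notation. In Sec.~3 we extend Eq.~(\ref{P}) to all powers of the
position. In Sec.~4 we treat an arbitrary order, derive Eq.~(\ref{main}) and
expand its third order completely. We end with special cases and a comparison
with earlier results.

\section{Background material}
Let $H_0=-\frac12\De-1/r$, $E_n=-1/2n^2$ and $h=H_0-E_n$. The shell is the
kernel of $h$, and $\Pi$ is the projector onto it. The reduced resolvent $G$
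vanishes on the shell and inverts $h$ on its orthogonal complement. We write
\[
\ol O=\Pi\,O\,\Pi,\qquad O\circ O'=\tfrac12(OO'+O'O),\qquad
\re O=\tfrac12(O+O^\dg),
\]
\[
\tht=\vec r\cdot\vec\nabla,\qquad \pt=\pt/\pt z,\qquad \rho^2=r^2-z^2,\qquad
L_\perp^2=L^2-L_z^2 .
\]
Repeated Cartesian indices are summed.

The RL vector $\vec M=\frac12(\vec p\wedge\vec L-\vec L\wedge\vec p)-\vec r/r$
commutes with $H_0$. On the shell we put $\vec A=n\vec M$. Then \cite{Pa,Va}
\begin{equation}\label{so4}
\begin{gathered}
{}[L_i,A_j]=i\eps_{ijk}A_k,\qquad [A_i,A_j]=i\eps_{ijk}L_k,\\
\vec L\cdot\vec A=0,\qquad L^2+A^2=n^2-1 ,
\end{gathered}
\end{equation}
so that $\vec I=\frac12(\vec L+\vec A)$ and $\vec K=\frac12(\vec L-\vec A)$ are two
commuting spins $(n-1)/2$. We abbreviate $a=A_z$ and $m=L_z$. For any vector
$\vec c$, not necessarily of unit length, we write $A_c=\vec c\cdot\vec A$, and
similarly for other vector operators.

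In coordinates one has
\begin{equation}\label{coord}
\begin{aligned}
M_z&=-z\De+(\tht+1)\pt-z/r=2zH_0+z/r+(\tht+1)\pt,\\
L^2&=-r^2\De+\tht(\tht+1),\\
L_\perp^2&=-z^2\De-r^2\pt^2+2z\tht\pt+z\pt+\tht .
\end{aligned}
\end{equation}
From these expressions and the definition of $\vec L$ we get
\begin{gather}
r^2\pt^2=-L_\perp^2+2zM_z-2z^2H_0+\tht-z\pt,\label{b1}\\
r^2\vec\nabla=\vec r\,\tht-i\,\vec r\wedge\vec L,\qquad
r=L^2-\tht-\vec r\cdot\vec M.\label{b2}
\end{gather}
We shall also use, for a function $u$ and a vector operator $\vec V$,
\begin{gather}
[H_0,u]=-\vec\nabla u\cdot\vec\nabla-\tfrac12(\De u),\qquad
[H_0,\tht]=2H_0+\frac1r,\qquad [H_0,\pt]=-\frac z{r^3},\label{b3}\\
[L^2,\vec V]=2\vec V+2i\,\vec V\wedge\vec L .\label{b4}
\end{gather}
All the wave functions built below are polynomials in $x,y,z,r$ times $e^{-r/n}$.
They decay exponentially and have square integrable second derivatives, so the
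integrations by parts are legitimate. In particular $\ol{[H_0,O]}=0$ for every
operator $O$ that we use.

\section{From Pauli's identity to a hierarchy}
Let $k\ge1$. Equations (\ref{b3}), with $z/r$ eliminated by Eq.~(\ref{coord}) and
$r^2\pt^2$ by Eq.~(\ref{b1}), give
\begin{align*}
[H_0,z^k\tht]={}&z^{k-1}M_z-(k+1)z^{k-1}(\tht+1)\pt-\tfrac12k(k-1)z^{k-2}\tht,\\
[H_0,z^{k-1}r^2\pt]={}&2kz^kH_0-(2k-1)z^{k-1}M_z+(k-1)z^{k-2}(L_\perp^2-\tht)\\
&-z^{k-1}(\tht+1)\pt-kz^{k-1}\pt-\tfrac12(k-1)(k-2)z^{k-3}r^2\pt .
\end{align*}
All the terms ending in $\pt$ cancel if we form the combination
\[
D^{(k)}=\frac{z^k\tht}{k+1}-z^{k-1}r^2\pt+z^k+\frac{k-1}2\,r^2z^{k-2},
\]
and we are left with the hierarchy
\begin{equation}\label{Pk}
\begin{aligned}
{}[H_0,D^{(k)}]={}&\frac{k(2k+1)}{k+1}\,z^{k-1}M_z-2k\,z^kH_0\\
&-(k-1)z^{k-2}\Big(L_\perp^2+\frac{k\,\tht}{2k+2}+\frac{3k-1}2\Big)\\
&-\tfrac14(k-1)(k-2)(k-3)\,r^2z^{k-4}.
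\end{aligned}
\end{equation}
The case $k=1$ is Eq.~(\ref{P}).

A companion relation takes care of $\tht$. If $u$ is a homogeneous polynomial of
degree $k$, Eq.~(\ref{coord}) gives
\begin{equation}\label{Lu}
[L^2,u]=2r^2[H_0,u]+u\,\big(2k\tht+k(k+1)\big).
\end{equation}
Since $[H_0,r^2]=-2\tht-3$, it follows that
\begin{equation}\label{Tk}
[H_0,r^2u]=\tfrac12[L^2,u]-(k+2)\,u\,\Big(\tht+\frac{k+3}2\Big).
\end{equation}
Projecting this relation on the shell, and then using Eq.~(\ref{b2}), we obtain
\begin{equation}\label{ut}
\ol{u\tht}=-\frac{k+3}2\,\ol u+\frac{[L^2,\ol u]}{2(k+2)},\qquad
\ol{ur}=\ol u\circ\Big(L^2+\frac{k+3}2\Big)-\ol{ux_j}\circ M_j .
\end{equation}

The hermitian part of the projection of Eq.~(\ref{Pk}) is now the recurrence
\begin{align*}
\frac k{n^2}\,\ol{z^k}={}&-\frac{k(2k+1)}{k+1}\,\ol{z^{k-1}}\circ M_z
+(k-1)\,\ol{z^{k-2}}\circ\Big(L_\perp^2+\frac{5k-2}4\Big)\\
&+\tfrac14(k-1)(k-2)(k-3)\,\ol{r^2z^{k-4}} .
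\end{align*}
With $[a,[a,L^2]]=2(L_\perp^2+L^2+a^2-n^2+1)$ it yields
\begin{equation}\label{mom}
\begin{aligned}
\ol z&=-\tfrac32\,n\,a,\\
\ol{z^2}&=\tfrac12\,n^2\,(5a^2+L_\perp^2+2),\\
\ol{z^3}&=-\tfrac58\,n^3\,a\circ(7a^2+3L_\perp^2+8),\\
\ol{z^4}&=\tfrac38\,n^4\,\big(21a^4+14a^2\circ L_\perp^2+L_\perp^4
+42a^2+2L_\perp^2-6L^2+7n^2+5\big).
\end{aligned}
\end{equation}
By rotational invariance, $\ol{(\vec c\cdot\vec r)^k}$ is obtained by the
substitutions $a\to A_c$ and $L_\perp^2\to c^2L^2-L_c^2$, with powers of $c^2$
inserted to make each term of degree $k$ in $\vec c$. Any homogeneous polynomial
of degree $k$ then has the projection
\begin{equation}\label{pol}
\ol u=\frac1{k!}\ u(\vec\nabla_c)\ \ol{(\vec c\cdot\vec r)^k}.
\end{equation}
The second line of Eq.~(\ref{mom}) is due to Solov'ev and Herrick \cite{SH}, and
operator equivalents of higher multipoles were studied in Ref.~\cite{OVF}.

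What matters here is that Eq.~(\ref{Pk}) holds before projection. It therefore
also performs the sums over the other shells and the continuum,
\[
(u|v)=\ol{u\,G\,v}.
\]
On the shell Eq.~(\ref{P}) reads $hD_j=x_j/n^2+\frac32M_j$, and by Eq.~(\ref{b2})
we have $\vec D=\vec r-\frac12\vec r\,\tht+i\,\vec r\wedge\vec L$. Since
$Gh=1-\Pi$, we find for $u$ of degree $k$
\begin{gather}
(u|x_j)=n^2\big(\,\ol{uD_j}-\ol u\ \ol{D_j}\,\big),\label{ux}\\
\ol{uD_j}=\frac{k+8}4\,\ol{ux_j}-\frac{[L^2,\ol{ux_j}]}{4(k+3)}
+i\eps_{jpl}\,\ol{ux_p}\,L_l .\label{uD}
\end{gather}

Next let $q$ be a real quadratic form, and define
\[
D_{[q]}=\tfrac13\,q\,(\tht+3)-\tfrac12\,r^2\,\vec\nabla q\cdot\vec\nabla
+\tfrac16\,r^2(\De q).
\]
For $q=z^2$ this is $D^{(2)}-r^2/6$. Squares of linear forms span the quadratic
forms, so Eq.~(\ref{Pk}) shows that on the shell
\[
hD_{[q]}=\frac2{n^2}\,q+\frac53\,(\pt_jq)\,M_j+\mbox{a polynomial in }\vec L .
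\]
Multiply on the left by $\Pi\,q\,G$ and take the hermitian part, using
$\re(\vec v\cdot\vec\nabla)=-\frac12\,{\rm div}\,\vec v$. The result is
\begin{equation}\label{qq}
\begin{aligned}
(q|q)={}&\frac{n^2}2\Big[\tfrac56\,\ol{q^2}+\tfrac14\,\ol{r^2|\vec\nabla q|^2}
+\tfrac5{12}(\De q)\,\ol{r^2q}-\re\big(\ol q\ \ol{D_{[q]}}\big)\Big]\\
&-\frac{5n^2}6\,\re\big[(q|\pt_jq)\,M_j\big],
\end{aligned}
\end{equation}
where, by Eqs.~(\ref{Lu}) and (\ref{ut}),
\[
\ol{D_{[q]}}=\tfrac76\,\ol q+\tfrac5{12}(\De q)\,\ol{r^2}+\tfrac16\,[L^2,\ol q].
\]

\section{Electric and magnetic fields}
We take the electric field along the unit vector $\vec e$ of the $z$ axis and
leave $\vec B$ arbitrary. Neglecting spin and relativity, the hamiltonian is
\begin{equation}\label{H}
H=H_0+Fz+L_\om+Q,\qquad Q=\tfrac18\,(\vec B\wedge\vec r)^2 .
\end{equation}
For an infinitely heavy nucleus $\vec\om=\vec B/2$. We keep $\vec\om$ independent
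of $\vec B$, because a finite nuclear mass is then covered too. Indeed, at fixed
pseudomomentum and in reduced mass units, it only multiplies $\vec\om$ by
$(m_p-m_e)/(m_p+m_e)$ and adds the motional field to $\vec F$ \cite{JHY}.

The order of a term is its total degree in $F$, $\vec\om$ and $\vec B$, and $\eps$
is the largest of their moduli. We set
\[
t=n^2F,\qquad \vec b=\vec\om\wedge\vec e,\qquad \beta=\vec b\cdot\vec r,\qquad
\ell=\om_xL_x+\om_yL_y .
\]

\subsection{An arbitrary order}
Let $\cal M$ be the set of finite sums of operators $u\La$ and $u\tht\La$ acting
on the shell. Here $u$ is a polynomial in $x,y,z$, and $\La$ is a polynomial in
$n^2$, $\vec L$ and $\vec M$. By Eq.~(\ref{b2}), $D^{(k)}$ belongs to $\cal M$. We
claim that every $Y\in\cal M$ can be written
\begin{equation}\label{dec}
Y=hZ+\La,\qquad Z\in{\cal M},
\end{equation}
by a formula which is the same for all $n$.

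The proof is by induction on the degree $k$ of $u$. A constant $u$ is already of
this form. For $k\ge1$, Eq.~(\ref{Pk}) writes $z^k$ as $(n^2/k)\,hD^{(k)}$ plus
elements of $\cal M$ of lower degree. Powers of linear forms span the homogeneous
polynomials, so the claim holds for every $u$ of degree $k$. Equation (\ref{Tk})
extends it to $u\tht$, because $[L^2,u]=(L^2u)+2(L_ju)L_j$ involves only
polynomials of degree $k$. This completes the induction. It follows that
$\ol Y=\La$ and that $GY=Z-\ol Z$ is again in $\cal M$.

Following Bloch \cite{Bl}, we look for formal series $\Psi=\Pi+\Psi_1+\cdots$ and
$w=w_1+w_2+\cdots$ such that
\begin{equation}\label{Bloch}
(H-E_n)\,\Psi=\Psi\,w .
\end{equation}
With $Y_k=(Fz+L_\om)\Psi_{k-1}+Q\Psi_{k-2}$ and $\Psi_{-1}=0$, a solution is
\[
w_k=\ol{Y_k},\qquad \Psi_k=-G\Big(Y_k-\sum_{j=1}^{k-1}\Psi_{k-j}\,w_j\Big).
\]
The set $\cal M$ is stable under left multiplication by $z$, $L_\om$, $Q$ and $G$.
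Hence {\em every $w_k$ is a polynomial in the fields, $n^2$, $\vec L$ and
$\vec M$, the same for all shells, and is obtained by finitely many uses of
Eqs.~(\ref{Pk}) and (\ref{Tk})}.

Since an electric field ionizes the atom, we should say what these series mean.
Truncate them at order $N$ and let $\Gamma=\Psi^\dg\Psi$. By Eq.~(\ref{Bloch}),
$\Gamma w$ is hermitian up to $O(\eps^{N+1})$. As in Ref.~\cite{dC}, define the
isometry $J=\Psi\,\Gamma^{-1/2}$ and the hermitian matrix
$W=\re(\Gamma^{1/2}w\,\Gamma^{-1/2})$. For small $\eps$ we then have
\begin{equation}\label{err}
\|(H-E_n)J-JW\|\le C_{n,N}\ \eps^{N+1}.
\end{equation}
The constant does not depend on the directions or the ratio of the fields, since
we never divide by a splitting inside the shell. Thus the eigenvalues of $E_n+W$
are the energies of $n^2$ orthonormal states which solve the Schr\"odinger
equation up to $O(\eps^{N+1})$, and which are stationary for times much shorter
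than $\eps^{-N-1}$. These are the perturbed levels. Ionization widths are not
considered here. Multiplying $\Psi$ on the right by an invertible series changes
$W$, to this accuracy, only by a unitary transformation.

\subsection{The secular equation to fourth order}
A direct use of the recursion would be long. We shorten it by starting from the
trial states $\Phi=e^{-tD_z}\,\Pi$, understood as a power series in $t$. Write
\[
\vec D=\vec r+\vec X,\qquad \vec X=\tfrac12\,\vec r\,\tht-r^2\vec\nabla .
\]
Each $X_j$ is a vector field of zero divergence, so $X_j^\dg=-X_j$. Consequently
\begin{equation}\label{delta}
\Phi^\dg O\,\Phi=\ol{e^{-t\de}O},\qquad
\de O=D_z^\dg O+OD_z=2z\circ O+O',
\end{equation}
where from now on $O'=[O,X_z]$. Pauli's identity becomes simply
\begin{equation}\label{dh}
\de H_0=\tfrac32M_z,\qquad\mbox{that is}\qquad \de h=\tfrac32M_z+z/n^2 .
\end{equation}
Therefore $e^{-t\de}(H-E_n)=h+W_1+T_2+\cdots$, with
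\begin{equation}\label{W1}
W_1=L_\om-\tfrac32\,tM_z,\qquad
T_2=Q-t\,\de L_\om+\tfrac34\,t^2\,\de M_z-\frac{t^2}{2n^2}\,\de z .
\end{equation}
The operator $W_1$ is Pauli's. Multiplying on the left by $e^{tD_z^\dg}$ and using
$D_z+D_z^\dg=2z$, we get
\begin{equation}\label{R}
(H-E_n)\Phi=\Phi\,W_1+R+O(\eps^3),\qquad R=(T_2+2tz\,W_1)\,\Pi .
\end{equation}

Now replace $\Psi$ by $\Psi(\Phi^\dg\Psi)^{-1}\Phi^\dg\Phi$, so that
$\Psi=\Phi+\chi$ with $\Phi^\dg\chi=0$. At first order Eq.~(\ref{Bloch}) reads
$h\chi_1+W_1=w_1$ with $\ol{\chi_1}=0$, whence $w_1=W_1$ and $\chi_1=0$. At second
order it reads $h\chi_2+R=w_2$ with $\ol{\chi_2}=0$, whence $\chi_2=-GR$. Define
\[
\cG=\Phi^\dg\Phi,\qquad \cK=\Phi^\dg(H-E_n)\Phi,\qquad \cS=R^\dg G\,R .
\]
Applying $\Phi^\dg$ to Eq.~(\ref{Bloch}) and using Eq.~(\ref{R}) gives
\[
\cG\,w=\cK+\big[(H-E_n)\Phi\big]^\dg\chi=\cK-\cS+O(\eps^5).
\]
Since $\Gamma=\cG+O(\eps^4)$ and $w=O(\eps)$, we conclude that
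\begin{equation}\label{W}
W=\cG^{-1/2}\,(\cK-\cS)\,\cG^{-1/2}+O(\eps^5).
\end{equation}
Both $W$ and the matrix on the right are hermitian, so their eigenvalues agree up
to $O(\eps^5)$. This proves Eq.~(\ref{main}). It remains to compute $\cG$ to third
order, $\cK$ to fourth order, and $\cS$.

\subsection{The three matrices}
We need the powers of $\de$ on $z$, $Q$, $M_z$ and $L_\om$. On a homogeneous
function of degree $k$ one has $\de u=(2-k/2)\,zu+r^2(\pt u)$. Hence $\de1=2z$ and
\begin{equation}\label{dz}
\begin{gathered}
\de z=r^2+\tfrac32z^2,\qquad \de^2z=6zr^2+\tfrac32z^3,\qquad
\de^3z=6r^4+\tfrac{39}2z^2r^2+\tfrac34z^4,\\
\de Q=zQ+r^2(\pt Q),\qquad
\de^2Q=(r^2+\tfrac12z^2)Q+\tfrac72zr^2(\pt Q)+r^4(\pt^2Q).
\end{gathered}
\end{equation}

The prime is a derivation, with
\[
z'=r^2-\tfrac12z^2,\quad r'=\tfrac12zr,\quad \tht'=X_z,\quad
\pt'=\tfrac12\tht-\tfrac32z\pt,\quad \De'=z\De-(3\tht+5)\pt .
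\]
Applied to Eq.~(\ref{coord}) it gives
\[
M_z'=\rho^2H_0+L_\perp^2+\tfrac12L^2-\tht+z\pt,\qquad
(L^2)'=zL^2+r^2M_z+rz .
\]
We also have $[M_z,z]=\tht-z\pt+1$, and $\de$ preserves hermiticity. Therefore
\begin{equation}\label{dM}
\begin{aligned}
\de M_z&=2zM_z+\rho^2H_0+C=2z\circ M_z+\rho^2\circ H_0+C,\\
\de L^2&=3z\circ L^2+r^2\circ M_z+rz,
\end{aligned}
\end{equation}
with $C=\frac32L^2+1-L_z^2$. Together with Eq.~(\ref{dh}) and $L_z'=0$, these
relations can be iterated by means of the rules
\[
\de(u\circ O)=u\circ\de O+u'\circ O,\qquad
u\circ(v\circ O)=(uv)\circ O-\tfrac14[u,[v,O]],
\]
valid for functions $u$ and $v$. The only non-zero double commutators met are
\[
[r^2,[z,M_z]]=2\rho^2,\qquad [r^2,[\rho^2,H_0]]=-4\rho^2,\qquad
[z,[z,L^2]]=-2\rho^2 ,
\]
and we find
\begin{equation}\label{d3M}
\begin{aligned}
\de^2M_z={}&(5r^2+\tfrac32z^2)\circ M_z+(z\rho^2)\circ H_0+\tfrac{15}2\,z\circ L^2\\
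&+4z(1-L_z^2)+\tfrac32\,rz,\\
\de^3M_z={}&27(zr^2)\circ M_z+6(r^2\rho^2)\circ H_0+(15r^2+21z^2)\circ L^2\\
&+(9r^2+\tfrac{15}2z^2)(1-L_z^2)+\tfrac{15}2\rho^2+\tfrac32\,r\,(r^2+7z^2).
\end{aligned}
\end{equation}

For the paramagnetic term, $\vec X$ being a vector, $L_\om'=\ell'=iX_b$. Acting on
the coordinates one checks that $[X_j,X_k]=\frac32\,i\,r^2\eps_{jkl}L_l$, so that
$(iX_b)'=\frac32r^2\ell$. These operators are of first order and their double
commutators with functions vanish. Hence
\begin{equation}\label{dL}
\begin{aligned}
\de L_\om&=(\de1)\circ L_\om+iX_b=2zL_\om+iD_b,\\
\de^2L_\om&=(\de^21)\circ L_\om+4z\circ iX_b+\tfrac32\,r^2\ell,\\
\de^3L_\om&=(\de^31)\circ L_\om+(\tfrac{15}2r^2+9z^2)\circ iX_b
+\tfrac{21}2(zr^2)\circ\ell .
\end{aligned}
\end{equation}
For a real function $u$ we have $u\circ iX_b=\re(iuD_b)$. Collecting terms, we obtain
\begin{equation}\label{G}
\cG=1-2t\,\ol z+t^2\,\ol{\de z}-\tfrac13\,t^3\,\ol{\de^2z},
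\end{equation}
\begin{equation}\label{K}
\begin{aligned}
\cK={}&\sum_{k=1}^4\frac{(-t)^k}{k!}
\Big(\frac32\,\ol{\de^{k-1}M_z}-\frac{k-1}{n^2}\,\ol{\de^{k-1}z}\Big)
+\ol Q-t\,\ol{\de Q}+\tfrac12\,t^2\,\ol{\de^2Q}\\
&+\cG\circ L_\om+\big(\tfrac34\,t^2\,\ol{r^2}-\tfrac74\,t^3\,\ol{zr^2}\big)\circ\ell\\
&-\re\Big[i\Big(t\,\ol{D_b}-2t^2\,\ol{zD_b}
+\tfrac14\,t^3\,\ol{(5r^2+6z^2)D_b}\Big)\Big].
\end{aligned}
\end{equation}
Here $\ol{u\circ O}=\ol u\circ O$ whenever $O$ commutes with $H_0$, and $H_0$ itself
is replaced by $E_n$.

We turn to $\cS$. Inserting Eqs.~(\ref{dM}) and (\ref{dL}) in Eq.~(\ref{R}) gives,
on the shell,
\begin{equation}\label{q}
R=q-\tfrac32\,t^2zM_z-itD_b+\tfrac34\,t^2C,\qquad
q=Q-\frac{t^2}{8n^2}\,(7r^2+3z^2).
\end{equation}
The term in $C$ is annihilated by $G$. From Eqs.~(\ref{b2}) and (\ref{b3}),
\begin{equation}\label{6D}
6\vec D=[H_0,r^2\vec r\,]+11\,\vec r+5i\,\vec r\wedge\vec L .
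\end{equation}
So the rest of $R$ equals $U+hg$, with
\begin{equation}\label{U}
\begin{gathered}
U=q+x_j\La_j,\qquad g=-\tfrac i6\,t\,r^2\beta,\\
\vec\La=-\tfrac32\,t^2M_z\,\vec e-\tfrac16\,t\,(11i\,\vec b+5\,\vec b\wedge\vec L).
\end{gathered}
\end{equation}
Finally $Gh=1-\Pi$, and $\ol{uhu}=\frac12\ol{|\vec\nabla u|^2}$ for real $u$. We
arrive at
\begin{equation}\label{S}
\begin{aligned}
\cS={}&(q|q)+2\,\re\big[(q|x_j)\La_j\big]+\La_j^\dg\,(x_j|x_l)\,\La_l\\
&+2\,\re\big[\,\ol{g^\dg U}-\ol{g^\dg}\ \ol U\,\big]
+\frac{t^2}{72}\,\big(b^2\,\ol{r^4}+8\,\ol{r^2\beta^2}\big).
\end{aligned}
\end{equation}

Equations (\ref{G}), (\ref{K}) and (\ref{S}) complete the fourth order result.
Through Eqs.~(\ref{ut}) and (\ref{pol})--(\ref{qq}), each of their terms is
expressed by the four moments (\ref{mom}), and hence by the matrices of the two
spins $\vec I$ and $\vec K$.

\subsection{The third order in expanded form}
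Write $W=W_1+W_2+W_3+\cdots$, and likewise for $\cG$ and $\cK$. From
$\cG^{1/2}W\cG^{1/2}=\cG\circ W-\frac12[\cG^{1/2},[\cG^{1/2},W]]$ we get
\begin{equation}\label{W23}
\begin{aligned}
W_2&=\cK_2-\cG_1\circ W_1,\\
W_3&=\cK_3-\cG_1\circ W_2-\cG_2\circ W_1+\tfrac18[\cG_1,[\cG_1,W_1]],
\end{aligned}
\end{equation}
where $\cG_1=3nt\,a$. Equations (\ref{ut})--(\ref{pol}) supply the moments
\begin{align*}
\ol{r^2}&=\tfrac12n^2(5n^2+1-3L^2),\\
\ol{rz}&=-\tfrac12n\,a\circ(5n^2+1-L^2),\\
\ol{r^2z}&=-\tfrac58n^3\,a\circ(7n^2+5-3L^2),\\
\ol{z(\vec B\cdot\vec r)^2}&=-\tfrac58n^3\big[a\circ\big(7A_B^2-L_B^2+B^2(L^2+2)\big)\\
&\qquad\qquad-2m\circ(A_BL_B)+2B_zA_B\circ(L^2+3)\big],
\end{align*}
and therefore
\begin{align*}
\ol{\de z}&=\tfrac14n^2\,(10n^2+8-3L^2+15a^2-3m^2),\\
\ol{\de M_z}&=\tfrac14\,(5-5n^2+10L^2-7a^2-5m^2),\\
\ol{\de^2z}&=-\tfrac{15}{16}n^3\,a\circ(28n^2+28-9L^2+7a^2-3m^2),\\
\ol{\de^2M_z}&=\tfrac1{16}n\,a\circ(175n^2-59-306L^2+25a^2+99m^2).
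\end{align*}
Equations (\ref{b4}) and (\ref{6D}) give $\ol{X_j}=-\frac58\,n\,[L^2,A_j]$. The
second order is thus
\begin{equation}\label{W2}
\begin{aligned}
W_2={}&\frac{n^4F^2}{16}\,(36L^2+21a^2-9m^2-35n^2-1)+\frac58\,n^3F\ i[L^2,A_b]\\
&+\frac{n^2}{16}\big[B^2(5n^2-1-4L^2)+L_B^2-5A_B^2\big].
\end{aligned}
\end{equation}

In $W_3$ the terms in $F^3$ and $FB^2$ follow by substitution. For the term in
$F^2\om$ we use
\[
z\circ X_b-\beta\circ X_z=-i\,r^2\ell,\qquad
\ol{z\circ X_b+\beta\circ X_z}=\tfrac38\,[L^2,\ol{z\beta}\,].
\]
The second relation comes from $X_j=\frac12[L^2,x_j]-\frac12x_j(\tht+2)$ and
Eq.~(\ref{ut}). The term in question is then
\[
t^2\big(\tfrac74\,\ol{r^2}+\tfrac98\,n^2\big)\ell
+\tfrac{15}{16}\,n^2t^2\,\big(i[L^2,a]\circ A_b-a\circ i[L^2,A_b]\big).
\]
By Eqs.~(\ref{so4}) and (\ref{b4}), $\vec A\wedge[L^2,\vec A]=-2iA^2\vec L$, so the
last bracket equals $-2A^2\ell$. Altogether
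\begin{equation}\label{W3}
\begin{aligned}
W_3={}&-\frac{3n^7F^3}{64}\ a\circ(25n^2+99+6L^2+19a^2+m^2)\\
&+\frac{n^6F^2}8\,(20n^2+31-6L^2)\,(\om_xL_x+\om_yL_y)\\
&+\frac{n^5F}{64}\Big\{a\circ\big[B^2(45n^2+77-2L^2)+25A_B^2-7L_B^2\big]\\
&\qquad\qquad+10\,m\circ(A_BL_B)-10\,B_z\,A_B\circ(7n^2+8-2L^2)\Big\}.
\end{aligned}
\end{equation}

Pauli's states $|\sigma\rangle=|m_i,m_k\rangle$ have $\vec I$ quantized along
$\vec\om-\frac32n\vec F$ and $\vec K$ along $\vec\om+\frac32n\vec F$. Their first
order shifts are $e_\sigma=m_iE_-+m_kE_+$, with $E_\pm=\|\vec\om\pm\frac32n\vec F\|$.
If $e_\sigma$ is not degenerate, the third order shift is
\begin{equation}\label{E3}
\De E^{(3)}=\langle\sigma|W_3|\sigma\rangle
+\sum_{\tau\ne\sigma}\frac{|\langle\tau|W_2|\sigma\rangle|^2}{e_\sigma-e_\tau}.
\end{equation}
The sum has at most twelve terms, since $W_2$ is quadratic in $\vec I$ and
$\vec K$. At or near a degeneracy one solves Eq.~(\ref{main}) instead.

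Equation (\ref{W2}) differs from Solov'ev's operator only by a change of basis.
The transformation $W\to e^{-t\ol{X_z}}\,W\,e^{t\ol{X_z}}$ adds $t[W_1,\ol{X_z}]$ to
$W_2$. This removes the term in $F\om$ and turns the term in $F^2$ into
\[
-\tfrac1{16}\,n^4F^2\,(5n^2+31+24L^2-21m^2+9a^2),
\]
as in Refs.~\cite{So,msw}. The same transformation also alters $W_3$, so
Eq.~(\ref{W3}) must be used together with Eq.~(\ref{W2}).

\subsection{Parallel fields, Stark and Zeeman effects}
For parallel fields $\vec b=0$, $\ell=0$, and $m$ is conserved. Let
$\kappa=n_1-n_2$ be the eigenvalue of $-a$ in a parabolic state. The diagonal part
of $L^2$ is $d/2$, with $d=n^2-1+m^2-\kappa^2$. The off-diagonal part of $W_2$ is
$\gamma\,(I_+K_-+I_-K_+)$, with $\gamma=\frac14(9n^4F^2-n^2B^2)$, and it contributes
$\gamma^2\kappa d/6nF$ to Eq.~(\ref{E3}). At a fixed ratio $B/F$ we obtain
\begin{equation}\label{par3}
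\begin{aligned}
\De E^{(3)}={}&\frac3{32}\,n^7F^3\,\kappa\,(23n^2-\kappa^2+11m^2+39)\\
&+\frac1{16}\,n^5FB^2\,\kappa\,(n^2-\kappa^2-6m^2+6)
+\frac{n^3B^4}{96F}\,\kappa\,d .
\end{aligned}
\end{equation}
The first line is the known third order Stark shift \cite{AM,Si}, recovered for all
quantum numbers.

The circular state $m=n-1$ is alone in its block, so that $\cG$, $\cK$ and $\cS$
are numbers. Put $s=\ol{z^2}=n^2(n+1)/2$ and $v=7r^2+3z^2$. Then
$\ol{\de^3M_z}=3ns(n+1)(3n+4)$. For an axially symmetric $q$, Eq.~(\ref{ux}) gives
$(q|x_j)M_j=-n^2(n-1)(n+\frac54)\,\ol q$, and Eq.~(\ref{qq}) then gives
\begin{gather*}
(v|v)=n^4s\,(196n^3+701n^2+847n+350),\\
(\rho^2|v)=2n^5s\,(14n^2+39n+28),\qquad
(\rho^2|\rho^2)=\tfrac13\,n^5s\,(12n^2+27n+14).
\end{gather*}
The fourth order shift of the circular state is therefore
\begin{equation}\label{circ}
\begin{aligned}
\De E^{(4)}={}&-\frac{n^{10}(n+1)}{128}\,(192n^3+933n^2+1550n+880)\,F^4\\
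&+\frac{3n^9(n+1)}{64}\,(8n^2+25n+20)\,F^2B^2\\
&-\frac{n^7(n+1)}{384}\,(12n^2+27n+14)\,B^4 .
\end{aligned}
\end{equation}
The first line agrees for every $n$ with the fourth order Stark formula
\cite{AM,Si}. The last line gives $-\frac{53}{192}B^4$ for $n=1$ and $-116B^4$ for
$n=2$, as does the diamagnetic operator of Ref.~\cite{DG}.

\subsection{Crossed and oblique fields}
Here we take $\vec\om=\vec B/2$. For the ground state in parallel fields,
Eq.~(\ref{circ}) gives $\frac{159}{32}F^2B^2$. In crossed fields the terms
containing $Q$ contribute $\frac{93}8F^2B^2$, and the terms of $\cS$ quadratic in
$\vec b$ contribute $-\frac{319}{96}F^2B^2$. At any angle we thus have
\[
\De E^{(4)}=-\frac{3555}{64}\,F^4+\frac{159}{32}\,F^2B^2
+\frac{10}3\,(\vec F\wedge\vec B)^2-\frac{53}{192}\,B^4 .
\]
This is the result of Ref.~\cite{lvk}, confirmed in Ref.~\cite{GW}. It is the case
$n=1$ of Eq.~(\ref{main}).

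For excited states in crossed fields $E_+=E_-$, and Pauli's levels remain
degenerate. Equation (\ref{main}) and the bound (\ref{err}) apply unchanged. With
$\vec B$ along the $x$ axis, the matrices commute with the reflection $x\to-x$ and
split into two blocks. For $n=2$ the odd block contains only the state $2p_x$.
There $\ol{\de z}=39$, $\ol Q=\frac32B^2$, $\ol{\de^2Q}=810B^2$ and
$(Q|v)=4200B^2$, while the part of $\cS$ quadratic in $\vec b$ is $914\,t^2b^2$. The
level is
\[
E=-\tfrac18-78F^2+\tfrac32B^2-221952\,F^4+6088\,F^2B^2-42\,B^4+O(\eps^5).
\]

In oblique fields, Main, Schwacke and Wunner \cite{msw} found that the second
order matrix reproduces the large avoided crossings inside the shells $n=9$ and
$n=10$ qualitatively, but not exactly. Equation (\ref{main}) has the same size and
contains two more orders. We have not made the numerical comparison. Since the
constant in Eq.~(\ref{err}) depends on $n$, the accuracy of the expansion near the
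ionization threshold remains to be examined.

\end{document}
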